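\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Res}{\mathcal R}
\newcommand{\win}{w^{\rm in}}
\begin{document}

\title[Validity of coupled KdV equations]{Validity of coupled KdV equations in atmospheric dynamics for unprepared data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coupled Korteweg--de Vries (KdV) equations are proved to govern long Rossby waves on a sheared two-layer channel flow with positive potential vorticity gradients. The initial disturbance need not be a wave mode, and it may excite the continuous spectrum. Two types of limit theorem are obtained. The most westward waves obey the KdV system on every finite KdV time interval, whatever square integrable disturbance accompanies them. For more regular data, the whole flow splits into KdV waves of different speeds and a freely sheared filament, until the filament overturns. The coefficients are determined by the basic flow, and a flow with genuinely nonlinear coupling is exhibited.
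\end{abstract}
\maketitle

\section{Introduction}

The KdV equation is the standard model for long waves of small amplitude. In atmospheric dynamics it has been used for Rossby waves on a zonal flow since the work of Long, Benney and Redekopp \cite{Long,Benney,Red}.

Coupled KdV equations appear when two long waves have nearly the same speed. They were obtained for internal waves by Gear and Grimshaw \cite{GG}, for weakly coupled quasi-geostrophic layers by Mitsudera \cite{Mit} and by Gottwald and Grimshaw \cite{GoG}, and for equatorial waves by Majda and Biello \cite{MB}. Lou, Tong, Hu and Tang \cite{LTHT} derived from the two-layer model a nonlinearly coupled system with ten arbitrary constants. These derivations are formal. They begin with a pure mode, and they do not show that any exact solution follows the amplitude equations.

KdV approximations have been proved for water waves \cite{Craig,SW}, for a class of dispersive hyperbolic systems \cite{BC} and for two-fluid Boussinesq models \cite{Duc}. There, general long-wave data split into finitely many waves. A shear flow has in addition a continuum of speeds, whose linear theory on the $\beta$-plane is developed in \cite{WZZ}. The part of a disturbance that lies in this continuum is drawn out into a filament. Its vorticity gradient becomes as large as that of the basic flow precisely on the KdV time scale, so uniform Sobolev bounds are not available. We know of no earlier justification of a KdV equation, single or coupled, for data with such a component.

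In section 2 we derive the coupled KdV system between rigid walls, where its coefficients are no longer arbitrary.

In section 3 we compare an exact solution with an approximate one by means of a relative entropy. The functional goes back to Arnold \cite{Arn} and to McIntyre and Shepherd \cite{MS}, and Brenier \cite{Bre} used it for the hydrostatic limit of the Euler equations. We show that it controls the error on the KdV time scale. We then show that its restriction to a half channel is almost monotone, an idea modelled on the weighted estimates of Kato \cite{Kato} and of Martel and Merle \cite{MM} for KdV equations.

Section 4 contains the main results, Theorems \ref{T1} and \ref{T2}, and two examples. Section 5 summarizes the results and their limits.

\section{Coupled KdV equations derived in a two-layer channel}

We take the model of \cite{LTHT},
\begin{equation}\label{QG}
q_{it}+J\{\psi_i,q_i\}+\beta\psi_{ix}=0,\quad
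q_i=\Delta\psi_i+F(\psi_{3-i}-\psi_i),\quad i=1,2,
\end{equation}
with $J\{a,b\}=a_xb_y-a_yb_x$, in the channel $x\in\R$, $0<y<1$. A smooth zonal flow $U_i(y)$ is a steady solution. We assume throughout that its potential vorticity $Q_i(y)=q_i+\beta y$ satisfies the Charney--Stern condition \cite{CS}
\begin{equation}\label{CS}
Q_i'=\beta-U_i''+F(U_i-U_{3-i})>0\quad\text{on }[0,1].
\end{equation}

Let $\epsilon$ be small and put $\delta=\epsilon^2$, $X=\epsilon x$, $\tau=\epsilon t$. To include weak coupling and detuning, we keep $Q$ fixed and let the coupling constant and the flow be
$$F^\delta=F+\delta\tilde F\ge0,\qquad U^\delta=U+\delta\tilde U+O(\delta^2),$$
smooth in $(\delta,y)$. Relation \eqref{CS} determines $U^\delta$ from its wall values.

Denote the disturbances of the stream function and of the potential vorticity by $\delta\phi$ and $\delta w$, with $\phi=0$ at the walls. These are two-component vectors, and their products are taken componentwise. Then \eqref{QG} becomes
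\begin{gather}
\Res(w)\equiv w_\tau+U^\delta w_X+Q'\phi_X+\delta J\{\phi,w\}=0,\qquad \phi=-G_\delta w,\label{eq}\\
G_\delta=(-\delta\partial_X^2-\partial_y^2+F^\delta M)^{-1},\qquad
M=\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\nonumber
\end{gather}
where $J$ now refers to $(X,y)$.

We write $\|\cdot\|$ for the $L^2$ norm in $(X,y)$ and $|a|_*=\|\sup_y|a|\,\|_{L^2_X}$. Fourier analysis shows that $G_\delta$ is bounded from $L^2$ to $L^2_XH^2_y$ uniformly in $\delta$. With $G=G_0$, the resolvent identity gives
\begin{equation}\label{Gexp}
G_\delta=G+\delta G^{(1)}+O(\delta^2),\qquad G^{(1)}=G(\partial_X^2-\tilde FM)G,
\end{equation}
where the remainder costs four $X$-derivatives.

A solution $w^\epsilon$ of \eqref{eq} means a weak solution that is bounded in $L^2\cap L^\infty$ on bounded time intervals. Yudovich's method \cite{Yud} provides such solutions for all time. In each layer, $Q+\delta w^\epsilon$ is transported by the area preserving flow of the velocity $(u,v)=(U^\delta-\delta\phi_y,\delta\phi_X)$. We assume that
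\begin{equation}\label{data}
w^\epsilon(0)\to\win\ \text{ in }L^2,\qquad \delta\|w^\epsilon(0)\|_\infty\le C.
\end{equation}
Every $\win\in L^2$ is such a limit, by truncation.

At $\delta=0$, equation \eqref{eq} is $w_\tau+Lw_X=0$ with
$$L=U-Q'G.$$
Let $(a,b)=\sum_i\int_0^1a_ib_i\,dy$ and $\langle a,b\rangle=(a,b/Q')$. The operator $L$ is bounded and self-adjoint for $\langle\cdot,\cdot\rangle$ on $H=L^2(0,1)^2$. Its essential spectrum is $\Sigma=U_1([0,1])\cup U_2([0,1])$.

If $U_1^\delta(y)=U_2^\delta(1-y)$ and $Q_1'(y)=Q_2'(1-y)$, then \eqref{eq} preserves the \emph{symmetric class} $w_1(y)=-w_2(1-y)$. In that case we may take this class as $H$. All constructions of this section respect it.

Let $c\notin\Sigma$ be an eigenvalue of $L$, which we call a \emph{regular speed}. Let $e_1,\dots,e_m$ be an orthonormal basis of its eigenspace, and let $P$ be the orthogonal projection onto this space. With $g_j=Ge_j$ and $V=Q'/(U-c)$,
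$$e_j=Vg_j,\qquad -g_j''+FMg_j=Vg_j,\qquad g_j(0)=g_j(1)=0.$$
Thus the modes are smooth, and $m\le2$.

Put $\xi=X-c\tau$ and $T=\delta\tau$. For an amplitude $B(\xi,T)\in\R^m$ we try
\begin{equation}\label{ans}
w^B=w^{(0)}+\delta w^{(1)},\qquad w^{(0)}=B\cdot e=\sum_jB_je_j.
\end{equation}
The leading stream function $\phi^{(0)}=-B\cdot g$ satisfies $w^{(0)}=-V\phi^{(0)}$. Hence $J\{\phi^{(0)},w^{(0)}\}=-\frac12V'\partial_\xi(\phi^{(0)})^2$, and
\begin{gather}
\Res(w^B)=\delta\big[B_T\cdot e+\partial_\xi\big((L-c)w^{(1)}-S\big)\big]+O(\delta^2),\label{res0}\\
S=-\tilde Uw^{(0)}+Q'G^{(1)}w^{(0)}+\tfrac12V'(\phi^{(0)})^2.\nonumber
\end{gather}
We choose $w^{(1)}=(L-c)^{-1}(1-P)S$. The bracket in \eqref{res0} is then $B_T\cdot e-\partial_\xi PS$. Pairing $S$ with $e_j$ shows that it equals $d(B)\cdot e$, where
$$d(B)=B_T+\partial_\xi\big(KB-\Lambda B_{\xi\xi}-\tfrac12N(B,B)\big).$$
Here $N(B,B)_j=\sum_{k,l}N_{jkl}B_kB_l$, and
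\begin{equation}\label{coef}
\begin{gathered}
\Lambda_{jk}=(g_j,g_k),\qquad K_{jk}=\langle\tilde Ue_j,e_k\rangle+\tilde F(Mg_j,g_k),\\
N_{jkl}=\Big(\frac{V'}{U-c},\,g_jg_kg_l\Big).
\end{gathered}
\end{equation}
We arrive at the coupled KdV system
\begin{equation}\label{kdv}
A_T+KA_\xi-\Lambda A_{\xi\xi\xi}-\tfrac12N(A,A)_\xi=0.
\end{equation}
The matrix $\Lambda$ is positive definite, and $K$ and $N$ are symmetric.

\begin{lem}\label{Lres}
Let $B\in C([0,T_0];H^6)\cap C^1([0,T_0];H^3)$ and $\phi^B=-G_\delta w^B$. Then $w^B$ is $C^1$ and vanishes at the walls. Uniformly for $\tau\le T_0/\delta$, $\phi^B_{yy}$ is bounded and
\begin{gather*}
|\Res(w^B)|_*\le C\delta\|d(B)\|_{L^2}+O(\delta^2),\\
\|w^B\|+\|(w^B_X,w^B_y,\phi^B_y,\phi^B_{Xy})\|_\infty\le C\|B\|_{H^2}+O(\delta).
\end{gather*}
Only the $O$-terms, and not $C$, depend on $B$.
\end{lem}

\begin{proof}
The source $S$ vanishes at the walls, and $(U-c)w^{(1)}=(1-P)S+Q'Gw^{(1)}$. So $w^{(1)}$ is a linear combination of $B_j$, $B_{j\xi\xi}$ and $B_jB_k$, whose coefficients are smooth functions of $y$ vanishing at the walls. By \eqref{Gexp}, the terms omitted in \eqref{res0} contain at most five $\xi$-derivatives of $B$, or two of $B_T$. They are therefore $O(\delta^2)$ in $L^2_XH^1_y$, which controls $|\cdot|_*$. The other bounds follow from $H^1_XH^1_y\subset L^\infty$ and $\phi_{yy}=w-\delta\phi_{XX}+F^\delta M\phi$.
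\end{proof}

Global existence for the Gear--Grimshaw system is due to \cite{BPST}. We include a short proof that covers all the coefficients \eqref{coef}.

\begin{lem}\label{Lkdv}
For data in $H^s(\R)$, $s=2,3,\dots$, system \eqref{kdv} has a unique global solution $A$, continuous in $H^s$. On each interval $[0,T_0]$ there are $B^n$, smooth and compactly supported in $\xi$ and $C^1$ in $T$, such that $B^n\to A$ in $H^2$ and $d(B^n)\to0$ in $L^2$, uniformly in $T$.
\end{lem}

\begin{proof}
Since $K,\Lambda,N$ are symmetric, the usual energy method gives local well-posedness and
$$\tfrac{d}{dT}\|A\|_{H^s}\le C\|A_\xi\|_\infty\|A\|_{H^s}.$$
The integrals of $|A|^2$ and of $\Lambda A_\xi\cdot A_\xi+KA\cdot A-\frac13N(A,A)\cdot A$ are conserved, and they bound $\|A\|_{H^1}$. In an eigenbasis of $\Lambda$, each component thus solves an Airy equation whose forcing is bounded in $L^2$.

We use the estimate $\||\partial_\xi|^{1/4}e^{T\partial_\xi^3}z\|_{L^4_TL^\infty_\xi}\le C\|z\|_{L^2}$ of \cite{KPV}. Following \cite{KT}, apply it to the dyadic piece $A^{[k]}$ of frequency $k\ge1$ on time intervals of length $1/k$. On each of them $\|A^{[k]}\|_{L^4L^\infty}\le Ck^{-5/4}$. Hence $\|A^{[k]}_\xi\|_{L^4(I;L^\infty)}\le C$ for $|I|\le1$.

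Let $Z=\sup_I\|A\|_{H^2}$. Sum over $k\le(2+Z)^2$ and use Bernstein's inequality for the other frequencies. This gives $\int_I\|A_\xi\|_\infty\le C|I|^{3/4}\log(2+Z)$. For a small fixed length $|I|$, the energy estimate then gives $Z\le\|A(\min I)\|_{H^2}(2+Z)^{1/2}$. So the solution is global.

To get $B^n$, mollify $A$ in $\xi$ at scale $1/n$ and multiply by a cutoff $\theta(\xi/n)$. The commutators of the cutoff with the linear terms are $O(1/n)$ in $L^2$. The quadratic term is continuous from $H^2$ to $L^2$.
\end{proof}

\begin{rem}
Take $m=2$ and $K=0$, and diagonalize $\Lambda$. Then \eqref{kdv} is the system of \cite{LTHT}, with their ten constants subject to
$$\alpha_1=\delta_1=0,\quad\alpha_3=2\delta_2,\quad\delta_3=2\alpha_2,\quad\alpha_4<0,\quad\delta_4<0.$$
The constants are free in \cite{LTHT} because no boundary condition is imposed on the correctors. The ordering there also differs from ours, since both $\beta$ and $F$ tend to zero. Between walls that ordering has no regular speed. Indeed, for $\beta=F=0$ the mode equation is $((U-c)^2(g/(U-c))')'=0$, so $g/(U-c)$ is monotone and must vanish identically.
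\end{rem}

\section{Relative entropy estimates for the two-layer system}

Let $w$ solve \eqref{eq}. By a \emph{comparison flow} on a time interval $I=[\tau_0,\tau_2]$ we mean a $C^1$ function $w^a\in C(I;L^2)$ that vanishes at the walls and satisfies
\begin{equation}\label{comp}
b^{-1}\le q^a_y\le b,\qquad
\|w^a_X\|_\infty+\|\phi^a_{Xy}\|_\infty+\delta\|\phi^a_{yy}\|_\infty\le\Gamma.
\end{equation}
Here $q^a=Q+\delta w^a$ and $\phi^a=-G_\delta w^a$, and we take $b$ so large that also $b^{-1}\le Q'\le b$. Let $(u^a,v^a)$ be the velocity of this flow, and put
$$q=Q+\delta w,\qquad \Res=\Res(w^a),\qquad r=w-w^a,\qquad p=-G_\delta r.$$

We work first in one layer. Extend $Q'$ and $u^a$ outside $0\le y\le1$ by their wall values, and extend $w^a$, $v^a$ and $\Res$ by zero. Let $Y(X,s,\tau)$ be the inverse of $y\mapsto q^a$. Its derivatives $Y_X$ and $Y_\tau$ are continuous because $w^a$ vanishes at the walls. From $q^a_\tau+u^aq^a_X+v^aq^a_y=\delta\Res$ we get
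\begin{equation}\label{Y}
Y_\tau+u^a(Y)Y_X=v^a(Y)-\delta\Res(Y)Y_s.
\end{equation}
The relative entropy density is
$$h=\delta^{-2}\int_{q^a}^{q}\big(Y(X,s,\tau)-y\big)\,ds,\qquad \frac{r^2}{2b}\le h\le\frac{br^2}2.$$

Let $D=\partial_\tau+u\partial_X+v\partial_y$ be the derivative along the exact flow. Since $Dq=0$ and the integrand vanishes at $s=q^a$, equation \eqref{Y} gives
\begin{align*}
\delta^2Dh&=\int_{q^a}^q(Y_\tau+uY_X-v)\,ds\\
&=\int_{q^a}^q\big[(u-u^a(Y))Y_X+v^a(Y)-v-\delta\Res(Y)Y_s\big]\,ds.
\end{align*}
Here $u=u^a(y)-\delta p_y$, $v=v^a(y)+\delta p_X$ and $q-q^a=\delta r$. On the interval of integration $|Y-y|\le b\delta|r|$ and $|Y_X|\le b\delta\Gamma$. Also $|u^a_y|\le C+\Gamma$ and $|v^a_y|\le\delta\Gamma$. Therefore
\begin{equation}\label{Dh}
|Dh+rp_X|\le C\delta(1+\Gamma)^2(r^2+p_y^2)+C|r|\sup_y|\Res|,
\end{equation}
where $C$ depends only on $b$ and the basic flow. No derivative of $w$ has been used.

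From now on, integrals are over the channel and are summed over the layers. Put $\mathcal E=|p_y|^2+F^\delta Mp\cdot p$. Since $r=\delta p_{XX}+p_{yy}-F^\delta Mp$, for any smooth weight $\chi(X)$ with bounded derivatives we have
\begin{align}
\int\chi\,r\cdot p_X&=-\frac12\int\chi'(\delta|p_X|^2-\mathcal E),\label{id1}\\
\int\chi\,r\cdot p&=-\int\chi(\delta|p_X|^2+\mathcal E)+\frac\delta2\int\chi''|p|^2.\label{id2}
\end{align}
Integrate \eqref{Dh}, using the preservation of area, \eqref{id1} with $\chi=1$, and $\|p_y\|\le C\|r\|$. Gronwall's inequality yields the first estimate.

\begin{prop}\label{P1}
For $\tau\in I$,
$$\|r(\tau)\|\le Ce^{C\delta(1+\Gamma)^2|I|}\Big(\|r(\tau_0)\|+\int_I|\Res|_*\,d\tau\Big),$$
where $C$ depends only on $b$ and the basic flow.
\end{prop}

With $w^a=0$, this shows that $\|w^\epsilon\|$ is bounded for $\tau\le T_0/\delta$. Transport shows that $\delta\|w^\epsilon\|_\infty$ is bounded. In the original variables $(x,y)$, the function $\delta w^\epsilon$ is thus $O(\epsilon^{3/2})$ in $L^2$ and $O(\epsilon^{3/4})$ in $L^4$. Elliptic $W^{2,4}$ estimates give
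\begin{equation}\label{usmall}
\|u-U\|_\infty=O(\epsilon^{3/4}).
\end{equation}

Proposition \ref{P1} needs an approximation of the whole solution. To avoid this, we show that the error can only leave a suitable half channel.

Call $c$ the \emph{leading speed} if it is the bottom of the spectrum of $L$ on $H$ and $c<\min\Sigma$. It is then a regular speed. For a given flow $U$, it exists whenever $\beta$ is large enough, by the variational principle. For $c<\min\Sigma$, the condition $L\ge c$ is equivalent to
\begin{equation}\label{form}
\mathcal Q(g)\equiv(g',g')+F(Mg,g)-(Vg,g)\ge0\qquad(g\in H\cap H^1_0).
\end{equation}
Indeed, if $L\ge c$ and $a=Vg$, then $(Ga,a)\le(Vg,g)$, and \eqref{form} follows from $(a,g)^2\le(Ga,a)(G^{-1}g,g)$. The converse follows from
$$\langle(L-c)a,a\rangle=(a-VGa,\,(a-VGa)/V)+\mathcal Q(Ga).$$

Fix $\xi_0\in\R$ and put
$$\chi(\xi)=(1+e^{\xi-\xi_0})^{-1},\qquad\rho=-\chi',\qquad\xi=X-c\tau.$$
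Then $0<\rho\le\chi$, $|\rho'|\le\rho$ and $|\rho''|\le\rho$.

\begin{prop}\label{P2}
Let $c$ be the leading speed and $I\subset[0,T_0/\delta]$. Let $w=w^\epsilon$ satisfy \eqref{data}, and let $w$ and the comparison flow take values in $H$. Assume also that $\|w^a\|+\|w^a_y\|_\infty+\|\phi^a_y\|_\infty\le\Gamma$. Then for small $\delta$ and $\tau\in I$,
$$\|\chi^{1/2}r(\tau)\|\le C\Big(\|\chi^{1/2}r(\tau_0)\|+\int_I|\Res|_*\,d\tau\Big).$$
The constant depends only on $\Gamma$, $T_0$, the basic flow and the bounds on the data.
\end{prop}

\begin{proof}
Since $q^a_y=Q'+O(\delta)$, the number $b$ can be fixed by the basic flow. Let $E=\int\chi h$. From \eqref{id2} and Poincar\'e's inequality in $y$,
\begin{equation}\label{ell}
\int\chi(|p|^2+|p_y|^2)\le C\int\chi|r|^2\le CE.
\end{equation}
By \eqref{Dh}, \eqref{id1} and \eqref{ell},
\begin{equation}\label{E}
E'\le-\Phi+C\delta E+CE^{1/2}|\Res|_*,
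\end{equation}
with the flux
$$\Phi=\int\rho\Big[(u-c)h+\frac\delta2|p_X|^2-\frac12\mathcal E\Big].$$
Using \eqref{id2} with the weight $\rho$, we rewrite this as
\begin{equation}\label{flux}
\Phi=\int\rho\big[(u-c)h+r\cdot p\big]+\frac12\int\rho\,\mathcal E+\frac{3\delta}2\int\rho|p_X|^2-\frac\delta2\int\rho''|p|^2.
\end{equation}

The disturbance $\delta r$ need not be uniformly small, so we estimate the first integrand by convex duality instead of expanding $h$. In each layer, Young's inequality for the increasing function $z\mapsto q^a(y+z)-q^a(y)$ gives, for every real $\zeta$,
\begin{align*}
r\zeta&\le h+\delta^{-2}\int_0^{\delta\zeta}\big(q^a(y+z)-q^a(y)\big)\,dz\\
&\le h+\tfrac12\zeta^2\big(Q'(y)+C\delta(1+|\zeta|)\big).
\end{align*}
By \eqref{usmall}, $u-c$ has a positive lower bound. Moreover $|u-U|\le C\delta(1+|p_y|)$. The choice $\zeta=-p/(u-c)$ therefore gives
$$(u-c)h+rp\ge-\tfrac12Vp^2-C\delta(1+|p|+|p_y|)p^2.$$
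Insert this in \eqref{flux}. Since $F^\delta=F+O(\delta)$,
\begin{equation}\label{flux2}
\Phi\ge\frac12\int_\R\rho\,\mathcal Q(p)\,dX+\frac{3\delta}2\int\rho|p_X|^2-C\delta\int\rho(1+|p|+|p_y|)|p|^2.
\end{equation}
The first term is nonnegative by \eqref{form}.

For the cubic terms, put $\sigma=\rho^{1/2}$. We have $\|p\|+\|p_y\|\le C\|r\|\le C$. Ladyzhenskaya's inequality and \eqref{ell} give, for any $\eta>0$,
\begin{align*}
\int\rho(|p|+|p_y|)|p|^2&\le C\|\sigma p\|_{L^4}^2\le C\|\sigma p\|\,\|\nabla_{X,y}(\sigma p)\|\\
&\le\eta\int\rho|p_X|^2+C_\eta E.
\end{align*}
For small $\eta$, the second term of \eqref{flux2} absorbs the term with $p_X$. Thus $\Phi\ge-C\delta E$, and Gronwall's inequality in \eqref{E} completes the proof.
\end{proof}

\section{Validity of the coupled KdV system}

We first follow the solution through an initial layer, in which waves of different speeds separate. The two estimates of section 3 then give two types of limit theorem.

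\subsection{The initial layer}

\begin{lem}\label{Lin}
Under \eqref{data}, $w^\epsilon(\tau)\to e^{-\tau L\partial_X}\win$ in $L^2$ for each fixed $\tau$. If $w^\epsilon(0)=\win$ belongs to $H^6$ and vanishes at the walls, the difference is at most $C\delta(1+\tau)^3$ for $\tau\le\delta^{-1/3}$.
\end{lem}

\begin{proof}
Let $z_0\in H^6$ vanish at the walls, and put $z=e^{-\tau L\partial_X}z_0$. The group is unitary for $\int\langle\cdot,\cdot\rangle\,dX$ and commutes with $\partial_X$. The equation $z_\tau+Uz_X=Q'Gz_X$ shows that $z$ remains zero at the walls. Differentiating it once and twice in $y$ gives
$$\|\partial_X^j\partial_y^iz\|\le C(1+\tau)^i,\qquad i\le2,\quad i+j\le5.$$
Hence $\|z_X\|_\infty\le C(1+\tau)$ and $\|z_y\|_\infty\le C(1+\tau)^2$.

For $\tau\le\delta^{-1/3}$ and small $\delta$, the function $z$ is therefore a comparison flow on $[0,\tau]$, with $\Gamma=C(1+\tau)$ and with $b$ independent of $z_0$. Its residual
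$$(U^\delta-U)z_X-Q'(G_\delta-G)z_X-\delta J\{G_\delta z,z\}$$
is at most $C\delta(1+\tau)^2$ in the norm $|\cdot|_*$. Proposition \ref{P1} gives the second assertion.

For fixed $\tau$ it also gives $\limsup_{\epsilon\to0}\|w^\epsilon(\tau)-z(\tau)\|\le C\|\win-z_0\|$, with $C$ independent of $z_0$. The first assertion follows by density.
\end{proof}

\subsection{The first type of limit: leading waves for arbitrary data}

\begin{thm}\label{T1}
Assume \eqref{CS}, and let $c$ be the leading speed. Let the solutions $w^\epsilon$ take values in $H$ and satisfy \eqref{data}. Suppose only that the $m$ amplitudes $A_{0j}(X)=\langle\win(X,\cdot),e_j\rangle$ belong to $H^2(\R)$, and let $A$ solve \eqref{kdv} with data $A_0$. Then for all $T_0>0$ and $\xi_0\in\R$, and for any $\tau_\epsilon\to\infty$,
\begin{equation}\label{lim1}
\lim_{\epsilon\to0}\ \sup_{\tau_\epsilon\le\tau\le T_0/\delta}
\big\|w^\epsilon(\tau)-A(X-c\tau,\delta\tau)\cdot e\big\|_{L^2(X\le c\tau+\xi_0)}=0.
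\end{equation}
If moreover $w^\epsilon(0)=\win\in H^6$ has bounded support and vanishes at the walls, then the norm in \eqref{lim1} is at most $C\epsilon^2|\log\epsilon|^3$ for $C|\log\epsilon|\le\tau\le T_0/\delta$.
\end{thm}

In the original variables the theorem covers the times $\epsilon^{-1}\ll t\le T_0\epsilon^{-3}$. The remainder $(1-P)\win$ is an arbitrary $L^2$ function and may be larger than the wave itself. For this reason the initial layer must be excluded.

\begin{proof}
Let $z=e^{-\tau L\partial_X}(1-P)\win$. Since $c$ is isolated, $L\ge c+\kappa$ on the range of $1-P$ for some $\kappa>0$. For fixed $\tau_1$,
$$\frac d{d\tau}\int\chi\big(X-(c+\kappa)\tau+\kappa\tau_1\big)\langle z,z\rangle\,dX
=\int\chi'\,\langle(L-c-\kappa)z,z\rangle\,dX\le0.$$
Consequently
\begin{equation}\label{tail}
\|\chi(X-c\tau_1)^{1/2}z(\tau_1)\|\le C\|\chi(X+\kappa\tau_1)^{1/2}\win\|\equiv\omega(\tau_1),
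\end{equation}
and $\omega(\tau_1)\to0$ as $\tau_1\to\infty$.

Take $B=B^n$ from Lemma \ref{Lkdv}, and use $w^a=w^B$ on $[\tau_1,T_0/\delta]$. By Lemma \ref{Lres}, Proposition \ref{P2} applies for small $\delta$ with $\Gamma$ independent of $n$. By Lemma \ref{Lin},
$$r(\tau_1)\to z(\tau_1)+(A_0-B^n(\cdot,0))(X-c\tau_1)\cdot e\qquad(\epsilon\to0).$$
Since $\chi\ge\frac12$ for $\xi\le\xi_0$, the upper limit of the supremum in \eqref{lim1} is at most
$$C\Big(\omega(\tau_1)+\sup_T\|A-B^n\|_{L^2}+\sup_T\|d(B^n)\|_{L^2}\Big).$$
Letting $\tau_1$ and $n$ tend to infinity proves \eqref{lim1}.

For the rate, $A_0\in H^6$, so we may take $B=A$. Then $\int|\Res|_*\,d\tau=O(\delta)$. The bounded support gives $\omega(\tau_1)\le Ce^{-\kappa\tau_1/2}$, which is $O(\delta)$ for $\tau_1=2|\log\delta|/\kappa$. Lemma \ref{Lin} and the bound $\|A(\cdot,\delta\tau_1)-A_0\|_{L^2}\le C\delta\tau_1$ give $\|\chi^{1/2}r(\tau_1)\|\le C\delta\tau_1^3$. Proposition \ref{P2} finishes the proof.
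\end{proof}

\subsection{The second type of limit: all waves and the sheared filament}

Now let $H$ be the full space, and suppose that each $U_i$ has finitely many critical points. Multiplication by $U$ then has purely absolutely continuous spectrum, and $L-U$ is of trace class. By the Kato--Rosenblum theorem \cite[Theorem XI.8]{RS}, the wave operators of the pair $(L,U)$ exist and are complete. After a Fourier transform in $X$, it follows that the strong limit
$$W=\lim_{\tau\to\infty}e^{\tau L\partial_X}e^{-\tau U\partial_X}$$
exists. Its range is $L^2(\R;H_{ac})$, where $H_{ac}$ is the absolutely continuous subspace of $L$. So the linear solution with data $Wf$ approaches the freely sheared field $f(X-U(y)\tau,y)$.

\begin{thm}\label{T2}
Assume \eqref{CS} and \eqref{data}, with
\begin{equation}\label{dec}
\win=\sum_\nu A_0^\nu\cdot e^\nu+Wf,\qquad A_0^\nu\in H^2(\R),\quad f\in L^2,\quad f_X\in L^\infty.
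\end{equation}
The sum runs over finitely many distinct regular speeds $c_\nu$, simple or double, with modes $e^\nu$. Let $A^\nu$ solve the system \eqref{kdv} of the speed $c_\nu$ with data $A_0^\nu$. Define $T_*\in(0,\infty]$ by
$$\frac1{T_*}=\max_{i=1,2}\ \operatorname*{ess\,sup}_{X,y}\frac{U_i'\,\partial_Xf_i}{Q_i'}.$$
Then for every $T_0<T_*$ and any $\tau_\epsilon\to\infty$,
$$\lim_{\epsilon\to0}\ \sup_{\tau_\epsilon\le\tau\le T_0/\delta}
\Big\|w^\epsilon(\tau)-\sum_\nu A^\nu(X-c_\nu\tau,\delta\tau)\cdot e^\nu-f(X-U^\delta\tau,y)\Big\|=0.$$
\end{thm}

For smooth $f$, the $y$-derivative of $Q+\delta f(X-U^\delta\tau,y)$ is $Q'-TU'f_X+O(\delta)$. Thus $T_*$ is the KdV time at which the potential vorticity contours of the filament overturn. It does not depend on the waves $A^\nu$, and it is infinite for $f=0$.

\begin{proof}
\emph{Step 1. The comparison flow.} Cut $f$ off in $y$ near the walls and the critical points, mollify, and then apply a slowly varying cutoff in $X$. This gives $f^n\to f$ in $L^2$, smooth and compactly supported in the open channel, such that $U_i'\ne0$ on the support of $f_i^n$ and
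$$\|f^n_X\|_\infty\le\|f_X\|_\infty+1,\qquad U'f^n_X/Q'\le1/T_*+1/n.$$
Take $B^{\nu,n}$ from Lemma \ref{Lkdv}, let $w^\nu$ be the corresponding function \eqref{ans}, and put
$$w^f=f^n(X-U^\delta\tau,y),\qquad w^a=\sum_\nu w^\nu+w^f.$$
Let $\phi^\nu$ and $\phi^f$ be the stream functions of these terms. Constants that may depend on $n$ are written $C_n$.

The $c_\nu$ are distinct and lie outside $\Sigma$. Hence, for $\tau_1\ge C_n$ and small $\delta$, the $X$-supports of the terms of $w^a$ are disjoint for $\tau\ge\tau_1$.

\emph{Step 2. The velocity of the filament.} The Fourier transform of $w^f$ in $X$ is $\hat f^n(k,y)e^{-ik\tau U^\delta(y)}$. Integrating by parts $j$ times in $y$, we get for $j=1,2$, every $l$ and every $\zeta\in H^j(0,1)^2$
$$|(\hat w^f,\zeta)|\le C_{n,l}(1+|k|)^{-l}(1+|k|\tau)^{-j}\|\zeta\|_{H^j}.$$
For each $k$, the operator $G_\delta$ is self-adjoint and uniformly bounded from $L^2$ to $H^2$ and from $H^{-1}$ to $H^1_0$. By duality, $\|\hat\phi^f\|_{L^2_y}$ obeys the bound with $j=2$, and $\|\hat\phi^f_y\|_{L^2_y}$ obeys the bound with $j=1$. For $\tau\ge1$, Plancherel's theorem gives
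$$\|\phi^f_X\|\le C_n\tau^{-3/2},\quad\|\phi^f_y\|\le C_n\tau^{-1/2},\quad\|\phi^f_{Xy}\|+\|\phi^f_{XXy}\|\le C_n\tau^{-1}.$$
All $X$-derivatives of $\phi^f_{yy}$ are bounded in $L^2$. From $\sup_y|a|^2\le C\|a\|_{L^2_y}\|a\|_{H^1_y}$ we obtain
\begin{equation}\label{damp}
|\phi^f_X|_*\le C_n\tau^{-5/4},\quad|\phi^f_y|_*\le C_n\tau^{-1/4},\quad\|\phi^f_{Xy}\|_\infty\le C_n\tau^{-1/2}.
\end{equation}
Also $\phi^f_{yy}=w^f-\delta\phi^f_{XX}+F^\delta M\phi^f$ is bounded by $C_n$.

We have $|q^a_y-Q'+\delta\tau U'f^n_X|\le C_n\delta$, and $T_0<T_*$. Take $n$ large, then $\tau_1$ large, then $\delta$ small. By \eqref{damp} and Lemma \ref{Lres}, condition \eqref{comp} holds on $[\tau_1,T_0/\delta]$ with $b$ and $\Gamma$ independent of $n$, $\tau_1$ and $\delta$.

\emph{Step 3. The residual.} Since $w^f_\tau+U^\delta w^f_X=0$,
$$\Res(w^a)=\sum_\nu\Res(w^\nu)+Q'\phi^f_X+\delta J\{\phi^f,w^a\}+\delta\sum_\nu J\{\phi^\nu,w^a-w^\nu\}.$$
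The operators $G$ and $G^{(1)}$ do not enlarge $X$-supports. So in the last sum $\phi^\nu$ may be replaced by the $O(\delta^2)$ remainder in \eqref{Gexp}. The functions $w^a_X$ and $\delta w^a_y$ are bounded. With \eqref{damp} and Lemma \ref{Lres}, this gives
$$|\Res(w^a)|_*\le C\delta\sum_\nu\|d(B^{\nu,n})\|_{L^2}+C_n\big(\delta^2+\tau^{-5/4}+\delta\tau^{-1/4}\big).$$
The integral of the last term over $[\tau_1,T_0/\delta]$ is at most $C_n(\tau_1^{-1/4}+\delta^{1/4})$.

\emph{Step 4. Conclusion.} Use Lemma \ref{Lin} at time $\tau_1$ and Proposition \ref{P1} afterwards. The upper limit of the supremum in the theorem is at most
\begin{multline*}
C\sum_\nu\sup_T\big(\|A^\nu-B^{\nu,n}\|_{L^2}+\|d(B^{\nu,n})\|_{L^2}\big)+C\|f-f^n\|\\
+C\big\|e^{-\tau_1L\partial_X}Wf-e^{-\tau_1U\partial_X}f\big\|+C_n\tau_1^{-1/4}.
\end{multline*}
Let $\tau_1\to\infty$ and then $n\to\infty$.
\end{proof}

\begin{rem}
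If $L$ has no singular spectrum in $\Sigma$, the data \eqref{dec} are dense in $L^2$. The condition on $f$ can be checked on the linear solution $z=e^{-\tau L\partial_X}Wf$. By Duhamel's formula,
$$f=z(0)+\int_0^\infty(Q'Gz_X)(X+U\tau,y,\tau)\,d\tau.$$
So $f_X$ is bounded if $z_X(0)$ is bounded and $\|Gz_{XX}\|_\infty$ is integrable in time. This is a linear inviscid damping property.
\end{rem}

\begin{rem}
For prepared data $w^\epsilon(0)=A_0\cdot e$ with $A_0\in H^6$, Lemma \ref{Lres} and Proposition \ref{P1} give directly an $L^2$ error $O(\epsilon^2)$ on $0\le\tau\le T_0/\delta$. This holds for every regular speed and every $T_0$.
\end{rem}

\subsection{Two types of coupled systems}

\subsubsection{Linear coupling}
Let $F=0$ and $\tilde F>0$, and suppose that the two uncoupled layers have the same lowest speed $c<\min\Sigma$. Then $c$ is a double leading speed. Each mode lives in one layer and has one sign there, so $K_{12}\ne0$. The only nonlinear coefficients are $N_{111}$ and $N_{222}$. Theorem \ref{T1} thus justifies the linearly coupled system of \cite{Mit,GoG} under condition \eqref{CS}, with no symmetry assumption on the data.

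\subsubsection{Nonlinear coupling}
Take $U_1=U_2=\gamma(y-\frac12)^2$ with $\gamma>0$, and $c=-1$, without detuning. Let $\mu$ be the second Dirichlet eigenvalue of $-g''=\mu g/(1+U_1)$. Its eigenfunction $g_-$ is odd about $y=\frac12$. Choose $\beta=\mu+2\gamma$, so that $Q'=\mu$ and $V=\mu/(1+U_1)$.

The second eigenvalue of $-\partial_y^2-V$ is now zero, so its first eigenvalue is negative. Define $F$ by calling the latter $-2F$, and let $g_+$ be its even eigenfunction. Then $c$ is a double speed, with modes
$$g_1\propto(g_-,g_-),\qquad g_2\propto(g_+,-g_+).$$
The symmetric class consists of odd barotropic and even baroclinic disturbances. On this class \eqref{form} holds, so $c$ is its leading speed.

By \eqref{coef}, $\Lambda$ is diagonal and $N_{112}=N_{222}=0$. With $n_1=N_{111}$ and $n_2=N_{122}$, we get a system of Majda--Biello type,
\begin{equation}\label{ex}
\begin{aligned}
&A_{1T}-\Lambda_{11}A_{1\xi\xi\xi}-\tfrac12(n_1A_1^2+n_2A_2^2)_\xi=0,\\
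&A_{2T}-\Lambda_{22}A_{2\xi\xi\xi}-n_2(A_1A_2)_\xi=0.
\end{aligned}
\end{equation}
The product $V'g_-$ has one sign, so $n_2\ne0$. As $\gamma\to0$, the normalized functions $g_-$ and $g_+$ tend to the same multiple of $\sin2\pi y$ and $\sin\pi y$. Therefore
$$\frac{n_1}{n_2}\to\frac{\int_0^1(y-\frac12)\sin^32\pi y\,dy}{\int_0^1(y-\frac12)\sin2\pi y\,\sin^2\pi y\,dy}
=\frac{-1/(3\pi)}{-3/(16\pi)}=\frac{16}9.$$

Regard $N(\cdot,\cdot)$ as a product on $\R^2$, with the standard basis $v_1,v_2$. Then $(v_2v_2)v_1=n_1n_2v_1$, while $v_2(v_2v_1)=n_2^2v_1$. For small $\gamma$ the product is not associative, whereas that of two uncoupled KdV equations is associative. Hence no linear change of variables decouples \eqref{ex}. Theorem \ref{T1} justifies this system for symmetric data on every KdV time interval. Theorem \ref{T2} justifies it without symmetry up to the time $T_*$.

\section{Summary and discussions}

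The coupled KdV system \eqref{kdv}, with the coefficients \eqref{coef}, has been shown to be the long-wave limit of the two-layer equations \eqref{QG} in a channel. The limit does not require the initial disturbance to be a mode. For the leading speed, only the resonant amplitudes need any regularity, and the approximation lasts for an arbitrary KdV time. For the other regular speeds, it holds together with a description of the whole flow until the filament overturns.

Sections 2 and 3 and the two theorems use only that $M$ is symmetric and nonnegative, apart from the bound $m\le2$ and the optional symmetric class. They therefore extend to any number of layers, and in particular to the single KdV equation of barotropic flow.

Two cases are not covered. If the potential vorticity gradients of the layers have opposite signs, as baroclinic instability requires, the sum of the entropies that satisfies \eqref{id1} is indefinite. For speeds above the leading one, the form $\mathcal Q$ in \eqref{flux2} is indefinite. We do not know whether those waves continue to obey \eqref{kdv} after the time $T_*$.

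\begin{thebibliography}{99}
\bibitem{Long} R. R. Long, J. Atmos. Sci. \textbf{21} (1964) 197.
\bibitem{Benney} D. J. Benney, J. Math. and Phys. \textbf{45} (1966) 52.
\bibitem{Red} L. G. Redekopp, J. Fluid Mech. \textbf{82} (1977) 725.
\bibitem{GG} J. A. Gear and R. Grimshaw, Stud. Appl. Math. \textbf{70} (1984) 235.
\bibitem{Mit} H. Mitsudera, J. Atmos. Sci. \textbf{51} (1994) 3137.
\bibitem{GoG} G. Gottwald and R. Grimshaw, J. Atmos. Sci. \textbf{56} (1999) 3640.
\bibitem{MB} A. J. Majda and J. A. Biello, J. Atmos. Sci. \textbf{60} (2003) 1809.
\bibitem{LTHT} S. Y. Lou, B. Tong, H.-C. Hu and X.-Y. Tang, arXiv:nlin/0508029; J. Phys. A \textbf{39} (2006) 513.
\bibitem{Craig} W. Craig, Comm. Partial Differential Equations \textbf{10} (1985) 787.
\bibitem{SW} G. Schneider and C. E. Wayne, Comm. Pure Appl. Math. \textbf{53} (2000) 1475.
\bibitem{BC} W. Ben Youssef and T. Colin, M2AN Math. Model. Numer. Anal. \textbf{34} (2000) 873.
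\bibitem{Duc} V. Duch\^ene, arXiv:1007.3116.
\bibitem{WZZ} D. Wei, Z. Zhang and H. Zhu, arXiv:1809.03065.
\bibitem{Arn} V. I. Arnold, Izv. Vyssh. Uchebn. Zaved. Mat. (1966), no. 5, 3.
\bibitem{MS} M. E. McIntyre and T. G. Shepherd, J. Fluid Mech. \textbf{181} (1987) 527.
\bibitem{Bre} Y. Brenier, Bull. Sci. Math. \textbf{127} (2003) 585.
\bibitem{Kato} T. Kato, Adv. Math. Suppl. Stud. \textbf{8} (1983) 93.
\bibitem{MM} Y. Martel and F. Merle, Arch. Ration. Mech. Anal. \textbf{157} (2001) 219.
\bibitem{CS} J. G. Charney and M. E. Stern, J. Atmos. Sci. \textbf{19} (1962) 159.
\bibitem{Yud} V. I. Yudovich, Zh. Vychisl. Mat. Mat. Fiz. \textbf{3} (1963) 1032.
\bibitem{BPST} J. L. Bona, G. Ponce, J.-C. Saut and M. M. Tom, Comm. Math. Phys. \textbf{143} (1992) 287.
\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, Indiana Univ. Math. J. \textbf{40} (1991) 33.
\bibitem{KT} H. Koch and N. Tzvetkov, Int. Math. Res. Not. (2003) 1449.
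\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics III: Scattering Theory}, Academic Press, 1979.
\end{thebibliography}

\end{document}
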